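\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\K{\mathbb K}
\def\B{\mathcal B}
\def\n{\mathfrak n}
\def\ot{\otimes}
\def\vep{\varepsilon}
\def\id{\mathrm{id}}

\begin{document}

\title[Combinatorial Rank of Small Quantum Groups]
{Combinatorial Rank of Small Quantum Groups, Derived Series and Coxeter Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B37, 16T05; Secondary 17B22}
\keywords{Combinatorial rank, small quantum group, Nichols algebra,
derived series, cocycle deformation.}

\begin{abstract}
The combinatorial rank of the small quantum groups has been computed one
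type at a time (see [KA], [KD], [DK1], [DK2] \& [DPR]). We prove a formula
for all types. Apart from a few small orders of the parameter, a Nichols
algebra of finite Cartan type has combinatorial rank $\lceil\log_2h\rceil$,
where $h$ is the Coxeter number, and its intermediate ideals of relations
are read off from the derived series of a maximal nilpotent subalgebra.
The remaining types $E_6$, $E_7$, $E_8$ thus have ranks $4$, $5$, $5$.
We also show that the rank does not change under lifting, which determines
it for every finite-dimensional pointed Hopf algebra whose group is abelian
of order prime to $210$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1} \ In characteristic $0$, the ideal of relations of an
enveloping algebra is generated by primitive elements of the free algebra.
For a pointed Hopf algebra generated by group-like and skew-primitive
elements, the corresponding statement fails: some relations become
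skew-primitive only after others have been imposed. One therefore factors
out the skew-primitive relations, then those which have become
skew-primitive in the quotient, and so on. Kharchenko called the number of
steps the {\it combinatorial rank} (see [KA], [K]). Ardizzoni [Ar] studied
the same invariant for graded braided bialgebras.

\medskip\noindent{\bf 1.2} \ In 2005, Kharchenko-Andrade \'Alvarez [KA]
found the rank $\lfloor\log_2n\rfloor+1$ for the multiparameter small
quantum group of type $A_n$. Kharchenko and D\'iaz Sosa then obtained
$\lfloor\log_2(n-1)\rfloor+2$ for types $B_n$, $C_n$ and
$\lfloor\log_2(2n-3)\rfloor+1$ for type $D_n$ ([KD], [DK1], [DK2]).
Afterwards, Dylewski-Pogorelsky-Renz [DPR] obtained $3$ and $4$ for the
positive parts in types $G_2$ and $F_4$. Each result excludes some small
orders of the parameter and rests on calculations with the root vectors of
the type at hand. To our knowledge, the problem has remained open for
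$E_6$, $E_7$, $E_8$, as well as for general liftings, in which the powers
of the root vectors need not vanish.

\medskip\noindent{\bf 1.3} \ The relations responsible for these ranks are
powers of root vectors, and the logarithms come from a doubling of heights
at each step, as is already visible in [KA]. It has been known since the
work of Lusztig [L] and De Concini-Kac-Procesi [DKP] that such powers
generate the algebra of functions on a unipotent group. We use this fact
in the form given by Angiono [A2] and Andruskiewitsch-Angiono-Rossi Bertone
[AAR]. Primitive functions on a unipotent group are its additive
characters, and their common kernel is the derived subgroup. Our proof
consists in showing that the successive quotients have no further
primitive relations, so that no coproduct formula for root vectors is
needed.

\medskip\noindent{\bf 1.4} \ The main result (Theorem 3.4) describes every
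intermediate ideal and gives the rank $\lceil\log_2h\rceil$ in all finite
Cartan types, for parameters of even as well as odd order. It also shows
that a finite-dimensional pointed Hopf algebra with abelian group has the
same rank as its infinitesimal braiding. This reduction holds for every
such algebra. We do not compute the rank itself for braidings outside
Cartan type, nor for the small orders excluded by (2.2) below.

\medskip\noindent{\bf 1.5} \ Section 2 contains the definitions and the
structure theorem that we quote. In Section 3, we introduce the derived
series of a positive root system, find the primitive elements in the
corresponding quotients of the algebra of powers, and state the Rank
Theorem. Section 4 is devoted to its proof.

\section{Combinatorial Rank and Nichols Algebras of Cartan Type}

\noindent{\bf 2.1} \ Let $\K$ be an algebraically closed field of
characteristic $0$. Put $I=\{1,\dots,n\}$ with $n\ge1$, and
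$Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$. A matrix $(q_{ij})$ with entries
in $\K^\times$ defines a bicharacter $\chi$ of $Q$ by
$\chi(\alpha_i,\alpha_j)=q_{ij}$, and a braided vector space
$V=\bigoplus_i\K x_i$ by $c(x_i\ot x_j)=q_{ij}\,x_j\ot x_i$. The tensor
algebra $T(V)$ is a $Q$-graded braided Hopf algebra, in which $x_i$ is
primitive of weight $\alpha_i$. The {\it degree} refers to the grading with
$\deg x_i=1$. The Nichols algebra $\B(V)=T(V)/J(V)$ is the quotient by the
largest graded biideal concentrated in degrees $\ge2$. It has no nonzero
primitive elements of degree $\ge2$ (see [AS1]).

\begin{defi}
Set $J_0=0$, and let $J_{k+1}/J_k$ be the ideal of $T(V)/J_k$ generated by
the primitive elements of degree $\ge2$. The $J_k$ are $Q$-graded biideals
contained in $J(V)$. The {\it combinatorial rank} $\kappa(V)$ is the least
$k$ with $J_k=J(V)$, and is $\infty$ if there is none.
\end{defi}

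\noindent{\bf 2.2} \ Let $G$ be an abelian group, with elements $g_i$ and
characters $\chi_i$ $(i\in I)$. Denote by $G\langle Y\rangle$ the Hopf
algebra generated by $G$ and $Y=\{y_i\mid i\in I\}$, with
$$
g\,y_i\,g^{-1}=\chi_i(g)\,y_i\quad(g\in G),\qquad
\Delta(y_i)=y_i\ot1+g_i\ot y_i.
$$
This is the bosonization $T(V)\#\K G$, where $q_{ij}=\chi_j(g_i)$. For a
Hopf algebra $H$ and a group-like element $g$, we write
$P_g(H)=\{a\mid\Delta(a)=a\ot1+g\ot a\}$.

\begin{defi}
Let $\pi:A\to H$ be a surjection of Hopf algebras with kernel $J$. Set
$J_0(\pi)=0$, and let $J_{k+1}(\pi)/J_k(\pi)$ be the ideal of $A/J_k(\pi)$
generated by the skew-primitive elements lying in $J/J_k(\pi)$. Let
$\kappa(\pi)$ be the least $k$ with $J_k(\pi)=J$, and $\infty$ if there is
none.

Suppose that $G$ is the group of group-like elements of $H$. A
{\it standard presentation} of $H$ is a Hopf algebra surjection
$\pi:G\langle Y\rangle\to H$ which is the identity on $G$ and such that,
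for each $g\in G$, the $\pi(y_i)$ with $g_i=g$ give a basis of
$P_g(H)/\K(1-g)$. The {\it combinatorial rank} of $H$ is
$\kappa(H)=\kappa(\pi)$.
\end{defi}

The usual generators of a small quantum group give a standard presentation.
For the algebras considered here, Theorem 4.3 will show that $\kappa(H)$
does not depend on the choice of $\pi$.

\medskip\noindent{\bf 2.3} \ Let $(a_{ij})$ be a Cartan matrix of finite
type, possibly decomposable, with positive roots $\Delta^+\subset Q$. We
say that $V$ is of {\it finite Cartan type} $(a_{ij})$ if
\begin{equation}
q_{ij}q_{ji}=q_{ii}^{a_{ij}}\qquad(i,j\in I).
\end{equation}
We consider such $V$ under the assumption that each $q_{ii}$ has finite
order $N_i\ge2$ and
\begin{equation}
N_i>1-a_{ij}\qquad(i\ne j).
\end{equation}

On a connected component, normalize the invariant form so that short roots
have square length $2$. Then (2.1) gives
$\chi(\beta,\beta)=q^{(\beta,\beta)/2}$ for all its roots $\beta$, where
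$q=q_{ii}$ for a short simple root $\alpha_i$. If $N$ is the order of $q$,
condition (2.2) reads $N>2$ in types $A_n$ $(n\ge2)$, $D_n$, $E_n$; $N>4$
in types $B_n$, $C_n$, $F_4$; and $N>4$, $N\ne6$ in type $G_2$.

Let $N_\beta$ be the order of $\chi(\beta,\beta)$, and put
$$
\Phi=\{\,N_\beta\beta\mid\beta\in\Delta^+\,\}.
$$
If all roots of a component have $N_\beta=N$, it contributes the vectors
$N\beta$. Otherwise the ratio $r\in\{2,3\}$ of the square lengths divides
$N$, and it contributes the vectors $N\beta^\vee$, where
$\beta^\vee=2\beta/(\beta,\beta)$. Hence $\Phi$ is a positive root system
with simple roots $N_i\alpha_i$, and each of its components is of the
original or the dual type. In particular, the Coxeter numbers are the same
for $\Phi$ and $\Delta^+$. We denote the largest of them by $h$.

\begin{remark}
Suppose that $(q'_{ij})$ satisfies $q'_{ii}=q_{ii}$ and
$q'_{ij}q'_{ji}=q_{ij}q_{ji}$. Choose a bicharacter $s$ of $Q$ with
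$s(\alpha_i,\alpha_j)/s(\alpha_j,\alpha_i)=q'_{ij}/q_{ij}$. Multiply the
product of elements of weights $\mu,\nu$ by $s(\mu,\nu)$, and divide the
$(\mu,\nu)$-component of the coproduct by the same scalar. This
{\it twisting} turns $T(V)$ into $T(V')$ (see [AS1, Section 3]). It
preserves $Q$-graded ideals and primitive elements, hence also $J(V)$ and
all the $J_k$.

We may therefore normalize $V$ so that $q_{ij}=q_{ii}^{a_{ij}}$ and
$q_{ji}=1$ for $i<j$. Since $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$, every
$q_{ij}$ then satisfies $q_{ij}^{N_i}=q_{ij}^{N_j}=1$. Consequently,
\begin{equation}
\chi(\gamma,\mu)=\chi(\mu,\gamma)=1\qquad(\gamma\in\Phi,\ \mu\in Q).
\end{equation}
\end{remark}

The elements $x_i^{N_i}$ and the quantum Serre elements
$(\mathrm{ad}_c\,x_i)^{1-a_{ij}}(x_j)$ $(i\ne j)$ are primitive in $T(V)$.
Let $R$ be the quotient of $T(V)$ by the quantum Serre elements. Under
(2.2), $R$ is the distinguished pre-Nichols algebra of [A2]. We quote the
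following description of it.

\begin{theorem}
Let $V$ satisfy $(2.1)$, $(2.2)$ and $(2.3)$.

$(\mathrm i)$ \ There are root vectors $x_\beta\in R$ of weight
$\beta\in\Delta^+$, with $x_{\alpha_i}=x_i$, whose ordered monomials form a
basis of $R$. The algebra $\B(V)$ is the quotient of $R$ by the ideal
generated by the elements
$$
z_\gamma=x_\beta^{N_\beta}\qquad(\gamma=N_\beta\beta\in\Phi).
$$

$(\mathrm{ii})$ \ The $z_\gamma$ are central, and the polynomial algebra
$Z=\K[\,z_\gamma\mid\gamma\in\Phi\,]$ is a Hopf subalgebra of $R$.

$(\mathrm{iii})$ \ The graded dual of $Z$ is isomorphic, as a $Q$-graded
Hopf algebra, to $U(\n)$, where $\n=\bigoplus_{\gamma\in\Phi}\n_\gamma$ is
the positive part of the semisimple Lie algebra with positive roots $\Phi$.
\hfill\qed
\end{theorem}

The presentation of $\B(V)$ is [A1, Theorem 3.1], and is written out type
by type in [AA, Section 4]. The basis in (i) and statement (ii) are proved
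in [A2], and (iii) in [AAR]. Note that $Z$ is an ordinary Hopf algebra by
(2.3). For a matrix which is not normalized, we define the root vectors by
twisting.

\section{Derived Series of a Root System and the Rank Theorem}

\noindent{\bf 3.1} \ The ideals $J_k$ will be described by the following
subsets of $\Phi$.

\begin{defi}
The {\it derived series} of $\Phi$ is given by
$$
\Phi_0=\Phi,\qquad
\Phi_{k+1}=\Phi\cap\{\,\gamma+\gamma'\mid\gamma,\gamma'\in\Phi_k\,\}.
$$
Let $\ell(\Phi)$ be the least $k$ such that $\Phi_k=\emptyset$.
\end{defi}

By induction, $\Phi_{k+1}\subseteq\Phi_k$. The set $\Phi_1$ consists of the
nonsimple positive roots. As
$[\n_\gamma,\n_{\gamma'}]=\n_{\gamma+\gamma'}$ whenever $\gamma+\gamma'$ is
a root, the subspaces $\n^{(k)}=\bigoplus_{\gamma\in\Phi_k}\n_\gamma$
satisfy
\begin{equation}
[\,\n^{(k)},\n^{(k)}\,]=\n^{(k+1)}.
\end{equation}
Thus $\ell(\Phi)$ is the derived length of $\n$.

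\begin{lemm}
Let $\gamma\in\Phi$, and suppose that $\gamma=\gamma_1+\cdots+\gamma_m$
with all $\gamma_i\in\Phi_k$. Then $\gamma\in\Phi_k$. If $m\ge2$, then
$\gamma\in\Phi_{k+1}$.
\end{lemm}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\ge2$. Since
$(\gamma,\gamma)>0$, there is an $i$ with $(\gamma,\gamma_i)>0$. As
$\gamma\ne\gamma_i$, the difference $\gamma-\gamma_i$ is a root. It is a
sum of $m-1$ elements of $\Phi_k$, so it is positive and lies in $\Phi_k$
by the induction hypothesis. Therefore
$\gamma=\gamma_i+(\gamma-\gamma_i)\in\Phi_{k+1}\subseteq\Phi_k$.
\end{proof}

\noindent{\bf 3.2} \ Assume that $V$ is normalized. Let $\mathfrak a_k$ be
the ideal of $Z$ generated by the $z_\gamma$ with
$\gamma\in\Phi\setminus\Phi_k$, and put
$$
Z_k=Z/\mathfrak a_k=\K[\,z_\gamma\mid\gamma\in\Phi_k\,].
$$

\begin{prop}
$\mathfrak a_k$ is a Hopf ideal, and the space of primitive elements of
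$Z_k$ has the basis $\{\,z_\gamma\mid\gamma\in\Phi_k\setminus\Phi_{k+1}\,\}$.
\end{prop}
\begin{proof}
Write $U=U(\n^{(k)})\subseteq U(\n)$. Its annihilator $U^\perp\subseteq Z$
is a Hopf ideal, and $Z/U^\perp$ is the graded dual of $U$. By Lemma 3.2,
no $\gamma\in\Phi\setminus\Phi_k$ is a weight of $U$. Hence
$\mathfrak a_k\subseteq U^\perp$. By the PBW theorem, $Z_k$ and $U$ have
weight spaces of the same finite dimensions, so $\mathfrak a_k=U^\perp$.

Let $U^+$ be the augmentation ideal. The primitive elements of $Z_k$ are
the functionals vanishing on $\K1+(U^+)^2$. By (3.1), they form the dual of
$$
U^+/(U^+)^2\cong\n^{(k)}/\n^{(k+1)}.
$$
So there is one primitive element, up to a scalar, in each weight
$\gamma\in\Phi_k\setminus\Phi_{k+1}$, and none in any other weight. By
Lemma 3.2 again, such a $\gamma$ is not a sum of two or more elements of
$\Phi_k$. Thus the weight space $(Z_k)_\gamma$ is spanned by $z_\gamma$.
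\end{proof}

\noindent{\bf 3.3} \ We can now state the main result.

\begin{theorem} $(${\bf Rank Theorem}$)$ \
$(\mathrm i)$ \ Let $V$ be of finite Cartan type and satisfy $(2.2)$. For
each $k\ge1$, the ideal $J_k$ is generated by the quantum Serre elements
and the powers
$$
x_\beta^{N_\beta}\qquad(\beta\in\Delta^+,\ N_\beta\beta\notin\Phi_k).
$$
Moreover,
$$
\kappa(V)=\ell(\Phi)=\lceil\log_2h\rceil.
$$

$(\mathrm{ii})$ \ Let $H$ be a finite-dimensional pointed Hopf algebra with
abelian group and with nonzero infinitesimal braiding $V$ $($not necessarily
of Cartan type$)$. Then $\kappa(H)=\kappa(V)$.
\end{theorem}

\begin{coro}
$(\mathrm i)$ \ Let $\mathfrak g$ be of type $E_6$, $E_7$ or $E_8$, and let
$\zeta$ be a root of unity with $\zeta^4\ne1$. The small quantum group
$u_\zeta(\mathfrak g)$ and its positive part have combinatorial rank $4$,
$5$ or $5$, respectively.

$(\mathrm{ii})$ \ Let $H$ be a finite-dimensional pointed Hopf algebra
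whose group $G$ is abelian of order prime to $210$, and assume $H\ne\K G$.
Then $\kappa(H)=\lceil\log_2h\rceil$, where $h$ is the largest Coxeter
number of a component of its Dynkin diagram.
\end{coro}
\begin{proof}
(i) \ The infinitesimal braiding of $u_\zeta(\mathfrak g)$ is of Cartan
type, with two copies of the diagram of $\mathfrak g$ and
$q_{ii}=\zeta^{\pm2}$. The positive part has one copy. So (2.2) holds, and
$h=12,\,18,\,30$, respectively.

(ii) \ By the classification of Andruskiewitsch-Schneider [AS2], the
infinitesimal braiding is of finite Cartan type. Each $N_i$ is a divisor of
$|G|$ greater than $1$. Thus $N_i\ge11$, and (2.2) holds.
\end{proof}

\begin{remark}
(1) \ Since $\lceil\log_2h\rceil=\lfloor\log_2(h-1)\rfloor+1$, the formula
agrees with all the values recalled in {\bf 1.2}.

\smallskip
(2) \ The step at which a given relation appears is not determined by the
height of the root. In type $D_4$, every nonsimple positive root involves
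the central node, so $\Phi_2$ consists of the highest root alone. The power
belonging to the root of height $4$ therefore lies in $J_2$, whereas in
type $A_4$ it lies only in $J_3$. For this reason, a count of heights gives
only the upper bound for $\ell(\Phi)$.
\end{remark}

\section{Proof of the Rank Theorem}

\noindent{\bf 4.1} \ For normalized $V$, set $R_k=R/R\,\mathfrak a_k$. By
Theorem 2.4 (ii) and Proposition 3.3, this is a graded braided Hopf algebra.
We shall deduce Theorem 3.4 from three statements.

\begin{theorem}
Let $V$ satisfy $(2.1)$, $(2.2)$ and $(2.3)$. Then $T(V)/J_k=R_k$ for all
$k\ge1$, and $\kappa(V)=\ell(\Phi)$.
\end{theorem}

\begin{theorem}
$\ell(\Phi)=\lceil\log_2h\rceil$.
\end{theorem}

\begin{theorem}
Let $V$ be given by data $(g_i,\chi_i)$ over an abelian group $G$, with
$q_{ii}\ne1$ for all $i$. Let $H$ be a cocycle deformation of
$\B(V)\#\K G$. Then $H$ has a standard presentation, and every standard
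presentation $\pi$ of $H$ satisfies $\kappa(\pi)=\kappa(V)$.
\end{theorem}

Indeed, Theorem 3.4 (i) follows from Theorems 4.1 \& 4.2 and Remark 2.3.
Let $H$ be as in Theorem 3.4 (ii). By Angiono [A1], the graded Hopf algebra
associated to its coradical filtration is $\B(V)\#\K G$. By
Angiono-Garc\'ia Iglesias [AG], $H$ is a cocycle deformation of this graded
Hopf algebra (for the algebras of [AS2], this is due to Masuoka [M]).
Finally, $q_{ii}\ne1$, since otherwise $x_i$ would generate a polynomial
subalgebra of $\B(V)$. So Theorem 4.3 applies.

\medskip\noindent{\bf 4.2} \ {\it Proof of Theorem 4.1.} \ Let $M$ be the
set of ordered monomials $\prod_\beta x_\beta^{m_\beta}$ with
$0\le m_\beta<N_\beta$. By Theorem 2.4, $R$ is a free module over its
central subalgebra $Z$ with basis $M$. Hence $R_k$ is a free $Z_k$-module
with basis $M$, and $M$ is a $\K$-basis of $\B(V)$. In particular, $Z_k$ is
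a Hopf subalgebra of $R_k$, and the projection $p:R_k\to\B(V)$ is bijective
exactly when $\Phi_k=\emptyset$.

\begin{lemm}
For $k\ge0$, the primitive elements of $R_k$ of degree $\ge2$ are spanned
by the $z_\gamma$ with $\gamma\in\Phi_k\setminus\Phi_{k+1}$.
\end{lemm}
\begin{proof}
These $z_\gamma$ are primitive by Proposition 3.3, and they have degree
$\ge2$. Conversely, let $y\ne0$ be primitive of degree $\ge2$. Then $p(y)$
is primitive in the Nichols algebra, so $p(y)=0$. For the algebra
homomorphism $\rho=(\id\ot p)\Delta$, this gives
\begin{equation}
\rho(y)=y\ot1.
\end{equation}
As $p$ kills the augmentation ideal of $Z_k$, we also have
$\rho(z)=z\ot1$ for $z\in Z_k$.

Write $y=\sum_{m\in M}c_m\,m$ with $c_m\in Z_k$, and let $d$ be the largest
degree of a monomial $m$ with $c_m\ne0$. We have
$\rho(y)=\sum_m(c_m\ot1)\rho(m)$, where $\rho(m)$ equals $1\ot p(m)$ plus
terms whose second factor has degree $<\deg m$. Therefore the component of
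$\rho(y)$ with second factor of degree $d$ is
$$
\sum_{\deg m=d}c_m\ot p(m).
$$
It is nonzero because the $p(m)$ are linearly independent. By (4.1), we get
$d=0$, that is, $y\in Z_k$. Now apply Proposition 3.3.
\end{proof}

The ideal $J_1$ contains the quantum Serre elements, so $T(V)/J_1$ is the
quotient of $R=R_0$ by the ideal generated by the images of the primitive
elements of $T(V)$ of degree $\ge2$. These images are primitive. By Lemma
4.4 with $k=0$, they lie in the span of the $x_i^{N_i}$. Since each
$x_i^{N_i}$ is itself primitive in $T(V)$, we obtain $T(V)/J_1=R_1$.

If $T(V)/J_k=R_k$, then Lemma 4.4 gives
$$
T(V)/J_{k+1}=R_k\big/\bigl(z_\gamma\mid\gamma\in\Phi_k\setminus\Phi_{k+1}\bigr)
=R_{k+1}.
$$
Hence, for $k\ge1$, we have $J_k=J(V)$ if and only if $\Phi_k=\emptyset$.
The same equivalence holds for $k=0$, since $J(V)\ne0$ and
$\Phi\ne\emptyset$. Thus $\kappa(V)=\ell(\Phi)$.\hfill$\Box$

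\medskip\noindent{\bf 4.3} \ {\it Proof of Theorem 4.2.} \ The derived
series is computed component by component, so we may assume that $\Phi$ is
irreducible. In this subsection, $\alpha_i$ denotes the $i$-th simple root
of $\Phi$, and we follow the tables of [Bo].

Every root in $\Phi_k$ has height at least $2^k$, while the highest root
has height $h-1$. Hence $\Phi_k=\emptyset$ when $2^k\ge h$. It remains to
show that
\begin{equation}
\Phi_t\ne\emptyset,\qquad\text{where }\ t=\lfloor\log_2(h-1)\rfloor.
\end{equation}

(I) \ {\it Type $A_n$}, $h=n+1$. By induction on $j$, we have
$\vep_a-\vep_{a+2^j}\in\Phi_j$ whenever $1\le a<a+2^j\le h$. Taking $a=1$
and $j=t$ gives (4.2).

\smallskip
(II) \ {\it Types $B_n$, $C_n$, $D_n$}. Here $h=2m$, with $m=n$ in the
first two cases and $m=n-1$ in the third, and $t\ge1$. Put
$$
(v_0,v_1,\dots,v_{h-1})=(\vep_1,\dots,\vep_m,-\vep_m,\dots,-\vep_1).
$$
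We have $v_b=-v_a$ only when $a+b=h-1$, which is odd. So if $a<b$ and $b-a$
is even, then $v_a-v_b$ has the form $\vep_i\pm\vep_j$ with $i<j$ and is a
positive root. For $b-a=2$, it is either $\vep_i-\vep_{i+2}$ or
$\vep_{m-1}+\vep_m$. Neither is simple, so it belongs to $\Phi_1$. Using
$$
v_a-v_{a+2^{j+1}}=(v_a-v_{a+2^j})+(v_{a+2^j}-v_{a+2^{j+1}}),
$$
we see inductively that $v_a-v_{a+2^j}\in\Phi_j$ for $j\ge1$, whenever the
indices are in range. In particular, $v_0-v_{2^t}\in\Phi_t$.

\smallskip
In the remaining cases we write a root as its string of coefficients in
the simple roots.

\smallskip
(III) \ {\it Type $G_2$}, $h=6$, $t=2$. We have $11+21=32\in\Phi_2$.

\smallskip
(IV) \ {\it Type $F_4$}, $h=12$, $t=3$. The roots $1100+0011=1111$ and
$0110+0011=0121$ lie in $\Phi_2$. Their sum $1232$ is a root, hence lies in
$\Phi_3$.

\smallskip
(V) \ {\it Types $E_6$, $E_7$, $E_8$}, with $h=12,\,18,\,30$ and
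$t=3,\,4,\,4$. Regard $E_6\subset E_7\subset E_8$ in the usual way, the
nodes $1,3,4,5,6,7$ forming a path and the node $2$ being joined to $4$. A
sum of distinct simple roots with connected support is a root. Thus the
following roots lie in $\Phi_2$:
\begin{align*}
\beta_1&=(\alpha_1+\alpha_3)+(\alpha_2+\alpha_4),&
\beta_2&=(\alpha_3+\alpha_4)+(\alpha_5+\alpha_6),\\
\beta_3&=(\alpha_1+\alpha_3)+(\alpha_2+\alpha_4+\alpha_5),&
\beta_4&=(\alpha_4+\alpha_5)+(\alpha_6+\alpha_7).
\end{align*}
Both $\beta_1+\beta_2=1122110$ and $\beta_3+\beta_4=1112211$ have square
length $2$, so they are roots and lie in $\Phi_3$. The first of these
calculations takes place in $E_6$, which proves (4.2) there. Finally,
$$
1122110+1112211=2234321
$$
is the highest root of $E_7$. It lies in $\Phi_4$ in both $E_7$ and $E_8$.

Therefore $\ell(\Phi)=t+1=\lceil\log_2h\rceil$.\hfill$\Box$

\medskip\noindent{\bf 4.4} \ {\it Proof of Theorem 4.3.} \ Put
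$A=T(V)\#\K G$ and $H_0=\B(V)\#\K G$, and let $\pi_0:A\to H_0$ be the
projection, with kernel $J=J(V)\#\K G$. We first treat the undeformed
algebra.

\begin{lemm}
$J_k(\pi_0)=J_k\#\K G$ for all $k$. In particular,
$\kappa(\pi_0)=\kappa(V)$.
\end{lemm}
\begin{proof}
Let $S$ be the quotient of $T(V)$ by a $Q$-graded biideal contained in
$J(V)$, and let $\varpi:S\#\K G\to\K G$ be the projection. Up to
multiplication by a group element, a skew-primitive element of $S\#\K G$
lies in some $P_g(S\#\K G)$, and this space is graded by degree. Let $a$ be
an element of it of positive degree. Then $(\id\ot\varpi)\Delta(a)=a\ot1$,
so $a\in S$, and the formula for the coproduct of a bosonization shows that
$a$ is primitive in $S$. Conversely, every $Q$-homogeneous primitive
element of $S$ is skew-primitive in $S\#\K G$.

The kernel of $S\#\K G\to H_0$ is concentrated in degrees $\ge2$, and it
contains all primitive elements of $S$ of degree $\ge2$. Thus the
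skew-primitive elements of this kernel generate the same ideal as those
primitive elements. Taking $S=T(V)/J_k$, we obtain the lemma by induction.
\end{proof}

Let $H=(H_0)_\sigma$, where $\sigma$ is a normalized Hopf $2$-cocycle.
Recall from [DT] that $H$ is the coalgebra $H_0$ with the product
\begin{equation}
a\cdot b=\sum\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,
\sigma^{-1}(a_{(3)},b_{(3)}).
\end{equation}
Pull $\sigma$ back to $A$ along $\pi_0$. The linear map $\pi_0$ is then
also a Hopf algebra surjection $\pi_\sigma:A_\sigma\to H$.

\begin{lemm}
$J_k(\pi_\sigma)=J_k(\pi_0)$ for all $k$.
\end{lemm}
\begin{proof}
Let $L\subseteq J$ be a biideal of $A$. Both $\sigma$ and $\sigma^{-1}$
vanish when one argument lies in $L$, and
$$
\Delta^{(2)}(L)\subseteq L\ot A\ot A+A\ot L\ot A+A\ot A\ot L.
$$
So (4.3) shows that $L$ is a biideal of $A_\sigma$. Since $A$ is the
deformation of $A_\sigma$ by $\sigma^{-1}$, the converse holds too. Thus
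$A$ and $A_\sigma$ have the same biideals inside $J$.

Assume the lemma for $k$. Let $C\subseteq J$ be the preimage of the span of
the skew-primitive elements in $J/J_k(\pi_0)$. It is a coideal, defined in
terms of the coproduct alone. For either product, the ideal generated by
$C$ is the smallest biideal containing $C$, and it lies in $J$. Hence the
two ideals coincide.
\end{proof}

\begin{lemm}
$\pi_\sigma$ is a standard presentation of $H$, and every standard
presentation of $H$ is isomorphic to it.
\end{lemm}
\begin{proof}
Filter $A$ by degree. By (4.3), the product on $G$ is unchanged, and the
deformed product of two monomials is a nonzero multiple of their old
product plus terms of lower degree. In particular, for $f\in G$,
\begin{equation}
f\cdot x_i\cdot f^{-1}\equiv\chi'_i(f)\,x_i\pmod{\K G},\qquad
\chi'_i(f)=\chi_i(f)\,\frac{\sigma(f,g_i)}{\sigma(g_i,f)}.
\end{equation}
Note that $\chi'_i(g_i)=q_{ii}\ne1$.

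For $g\in G$, the elements of $P_g(A)$ of degree $\le1$ form the space
$$
W_g=\K(1-g)\oplus\bigoplus_{g_i=g}\K x_i,
$$
which is therefore stable under conjugation by $G$ in $A_\sigma$.
Conjugation by $g$ fixes $1-g$, and by (4.4) it has no eigenvalue $1$ on
$W_g/\K(1-g)$. As $G$ is abelian, the sum of the generalized eigenspaces
for the eigenvalues $\ne1$ is a $G$-stable complement of $\K(1-g)$. Let
$y_i\in x_i+\K(1-g_i)$ be the element of this complement for $g=g_i$. Then
$$
f\cdot y_i\cdot f^{-1}=\chi'_i(f)\,y_i,\qquad
\Delta(y_i)=y_i\ot1+g_i\ot y_i.
$$
Comparing terms of highest degree, we see that the products
$y_{i_1}\cdot\ldots\cdot y_{i_m}\cdot f$ form a basis of $A_\sigma$. Hence
$A_\sigma=G\langle Y\rangle$ for the data $(g_i,\chi'_i)$.

The coalgebra underlying $H$ is $H_0$. The first paragraph of the proof of
Lemma 4.5, with $S=\B(V)$, shows that $\pi_\sigma$ maps $W_g$ bijectively
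onto $P_g(H)$. So $\pi_\sigma$ is a standard presentation.

Let $\pi':G\langle Y'\rangle\to H$ be another one, and let $y'\in Y'$ have
group-like element $g$. Then $\pi'(y')$ is an eigenvector of $G$ in
$P_g(H)$ which does not lie in $\K(1-g)$. Its character is therefore one of
the $\chi'_i$ with $g_i=g$, and is nontrivial at $g$. Thus $\pi'(y')$ is a
linear combination of those $\pi_\sigma(y_i)$ with the same group-like
element and the same character. These combinations define a Hopf algebra
map $\varphi:G\langle Y'\rangle\to G\langle Y\rangle$ with
$\pi_\sigma\varphi=\pi'$. Since both presentations are standard, $\varphi$
maps the span of $Y'$ bijectively onto the span of $Y$. So $\varphi$ is an
isomorphism.
\end{proof}

By Lemmas 4.5, 4.6 \& 4.7, every standard presentation $\pi$ of $H$
satisfies $\kappa(\pi)=\kappa(\pi_\sigma)=\kappa(\pi_0)=\kappa(V)$.
\hfill$\Box$

\medskip
Together with {\bf 4.1}, this completes the proof of the Rank Theorem.

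\end{document}
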